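\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\KLP}{\mathrm{KrawtchoukLP}}
\newcommand{\PKLP}{\mathrm{PartialKrawtchoukLP}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}

\title{Exact Completeness of LP Hierarchies for Linear Codes\\
by Counting Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two hierarchies of linear programs strengthen Delsarte's bound on the size
$A_q^\Lin(n,d)$ of a largest linear code of blocklength $n$ and distance $d$.
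Coregliano, Jeronimo and Jones proved that, from level $n$ on, both compute
this size exactly and their invariant optimum solutions are integral.

We give a short proof of these statements. For the Krawtchouk hierarchy, the
upper bound is the sum of the Fourier constraints indexed by a Gabidulin code,
and the only algebraic input is that a polynomial has no more roots than its
degree. Integrality is the equality case. The same constraints, summed with
positive weights, handle the hierarchy of Loyfer and Linial. The argument also
shows that both values are exact at level $n-d+1$. This level is optimal
whenever $A_q^\Lin(n,d)=q$.
\end{abstract}

\section{Introduction}

A linear code of blocklength $n$ is a subspace of $\F_q^n$. How large can it be
if its nonzero words all have Hamming weight at least $d$? The answer, denoted
$A_q^\Lin(n,d)$, is not known even to exponential order in $n$. The classical
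upper bounds of McEliece, Rodemich, Rumsey and Welch~\cite{MRRW77} come from
Delsarte's linear program~\cite{Del73} (see~\cite{Bar26} for recent
improvements on them). That program makes no use of linearity.

Coregliano, Jeronimo and Jones~\cite{CJJ22} and, independently, Loyfer and
Linial~\cite{LL22} brought in linearity by considering $\ell$-tuples of
codewords. This gives the Krawtchouk hierarchy $\KLP(n,d,\ell)$ and the partial
Krawtchouk hierarchy $\PKLP(n,d,\ell)$, both recalled in
Section~\ref{sec:prelim}. A counting argument shows that the first is
approximately complete at levels of order $n^2$~\cite{CJJ22,LL22}. Exact
completeness was established in~\cite{CJJ23}, in the following form.

\begin{theorem}[\cite{CJJ23}]\label{thm:klp}
If $\ell\ge n$, then $\val(\KLP(n,d,\ell))=A_q^\Lin(n,d)^\ell$, and all
$\GL_\ell(\F_q)$-invariant optimum solutions are integral.
\end{theorem}

\begin{theorem}[\cite{CJJ23}]\label{thm:pklp}
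If $\ell\ge n$, then $\val(\PKLP(n,d,\ell))=A_q^\Lin(n,d)$, and all
optimum solutions are integral.
\end{theorem}

The original proof symmetrizes the program and rewrites it in
pseudoprobabilities by M\"obius inversion. It then relaxes the new program and
shows that a non-integral solution can be improved by moving mass to larger
subspaces, which requires checking each family of constraints again. A second
proof of completeness, by Coregliano, Jeronimo, Jones, Linial and
Loyfer~\cite[Theorem~5.1]{CJJLL26}, goes through a subspace-symmetric
formulation of the dual program.

We prove both theorems from scratch, working in the original variables. For the
value in Theorem~\ref{thm:klp} we need no symmetrization, no reformulation and
no computation in the lattice of subspaces.

The same proof lowers the level at which the values are exact.

\begin{theorem}\label{thm:level}
Let $1\le d\le n$. The formulas for the values in Theorems~\ref{thm:klp}
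and~\ref{thm:pklp} hold for all $\ell\ge n-d+1$. If $A_q^\Lin(n,d)=q$, then
both fail for all $1\le\ell\le n-d$.
\end{theorem}

\paragraph{Proof Outline.}
Write $A_q^\Lin(n,d)=q^k$. A feasible solution $a$ is a function on
$\ell\times n$ matrices that vanishes in rank above $k$. Linearized polynomials
give a space $G_k$ of $q^{k\ell}$ matrices whose characters sum to zero at
every nonzero matrix of rank at most $k$. Hence
\[
  \sum_{\alpha\in G_k}\widehat a(\alpha)=q^{k\ell}.
\]
Every term is nonnegative and the term $\widehat a(0)$ is the objective, so the
value is at most $q^{k\ell}$. At an optimum the other terms vanish, and this
forces integrality.

\medskip\noindent\textbf{Bibliographic Note:}
The space $G_k$ is the maximum rank distance code of Delsarte~\cite{Del78} and
Gabidulin~\cite{Gab85}, and Lemma~\ref{lem:gab} is its standard property. The
summation above is an instance of Delsarte's clique--coclique
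argument~\cite[Theorem~3.9]{Del73}. These tools are familiar from
Erd\H{o}s--Ko--Rado theorems for matrices (see, e.g.,~\cite{Tan06}), but we
have not found them applied to these hierarchies. Two ideas in the integrality
argument come from~\cite{CJJ23}: writing an invariant solution as a signed
combination of true solutions, and examining a smallest code in that
combination.

\section{Preliminaries}\label{sec:prelim}

Call a subspace $C\le\F_q^n$ \emph{valid} if its nonzero words all have weight
at least $d$. Subspaces of valid codes are valid. Throughout, $k$ is the largest
dimension of a valid code, so $A_q^\Lin(n,d)=q^k$.

We regard $x=(x_1,\dots,x_\ell)\in(\F_q^n)^\ell$ as a matrix with rows $x_i$ and
row space $\Span(x)$. A matrix $\alpha$ is also the linear map
$\F_q^n\to\F_q^\ell$ given by $v\mapsto(\langle\alpha_i,v\rangle)_{i\le\ell}$.
Fix a nontrivial additive character $\psi$ of $\F_q$. For
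$a\colon(\F_q^n)^\ell\to\mathbb R$, put
\[
  \chi_\alpha(x)=\prod_{i=1}^{\ell}\psi(\langle\alpha_i,x_i\rangle),
  \qquad
  \widehat a(\alpha)=\sum_x a_x\,\chi_\alpha(x).
\]
Note that $\chi_\alpha(x)$ depends on $\alpha$ only through the restriction of
the map $\alpha$ to $\Span(x)$.

As in~\cite{CJJ23}, we use the unsymmetrized programs. The versions with
Krawtchouk polynomials are obtained by averaging over symmetries and have the
same values. The program $\KLP(n,d,\ell)$ is
\[
\boxed{\begin{aligned}
  \max\quad & \textstyle\sum_x a_x\\
  \text{s.t.}\quad
  & a_0=1 && && \text{(Normalization)}\\
  & a_x=0 && \text{if $\Span(x)$ is not valid} && \text{(Distance)}\\
  & \widehat a(\alpha)\ge0 && \text{for all }\alpha && \text{(Fourier)}\\
  & a_x=a_{-x}\ge0 && \text{for all }x && \text{(Reflection, nonnegativity).}
\end{aligned}}
\]
A solution is \emph{invariant} if it is fixed by the action of $\GL_\ell(\F_q)$
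on rows, that is, if $a_x$ depends only on $\Span(x)$.

The program $\PKLP(n,d,\ell)$ maximizes $\sum_{v\in\F_q^n}a_{(v,0,\dots,0)}$
over the invariant solutions of $\KLP(n,d,\ell)$ that also satisfy, for all
$\alpha$ and all $I\subseteq[\ell]$,
\[
  \widehat a_I(\alpha):=\sum_x a_x
  \prod_{i\in I}\psi(\langle\alpha_i,x_i\rangle)
  \prod_{i\notin I}\one[x_i=\alpha_i]\ \ge\ 0
  \qquad\text{(Partial Fourier).}
\]

The \emph{true solution} of a valid code $C$ is $a^C_x=\one[\Span(x)\le C]$. A
solution is \emph{integral} if it is a convex combination of true solutions.
Summing over each row separately gives
\begin{align}
  \widehat{a^C}_I(\alpha)
  &=|C|^{|I|}\prod_{i\in I}\one[\alpha_i\in C^\perp]
    \prod_{i\notin I}\one[\alpha_i\in C],\label{eq:partial}\\
  \widehat{a^C}(\alpha)&=|C|^\ell\,\one[C\le\ker\alpha].\label{eq:full}
\end{align}
So $a^C$ is feasible for both programs, with values $|C|^\ell$ and $|C|$. The
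optimum values are therefore at least $q^{k\ell}$ and $q^k$, respectively.

\section{Completeness of the Krawtchouk Hierarchy}\label{sec:klp}

We first construct the matrices that index the constraints to be summed, and
then prove Theorem~\ref{thm:klp}.

\subsection{Linearized Polynomials}

\begin{lemma}\label{lem:gab}
Let $\ell\ge n$. There are spaces of $\ell\times n$ matrices
$\{0\}=G_0\le G_1\le\dots\le G_n$, with $|G_j|=q^{j\ell}$, such that for each
$S\le\F_q^n$ the restriction map $G_j\to\Hom(S,\F_q^\ell)$ is injective if
$\dim S\ge j$ and surjective if $\dim S\le j$.
\end{lemma}

\begin{proof}
Identify $\F_q^\ell$ with the field $\F_{q^\ell}$, and $\F_q^n$ with an
$\F_q$-subspace of it. Let $G_j$ consist of the $\F_q$-linear maps
\[
  v\mapsto c_0v+c_1v^q+\dots+c_{j-1}v^{q^{j-1}}
  \qquad(c_0,\dots,c_{j-1}\in\F_{q^\ell}).
\]
Unless all $c_i$ are zero, this polynomial has fewer than $q^j$ roots, so it
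cannot vanish on a subspace of dimension at least $j$. This gives both
$|G_j|=q^{j\ell}$ and injectivity. When $\dim S=j$, the target also has
$q^{j\ell}$ elements, so restriction is surjective. A smaller $S$ can first be
extended to dimension $j$.
\end{proof}

\subsection{The Value and the Optimum Solutions}

\begin{proof}[Proof of Theorem~\ref{thm:klp}: the value]
Let $a$ be feasible, and let $x\ne0$ satisfy $a_x\ne0$. Then $\Span(x)$ is
valid, so it has dimension at most $k$. By Lemma~\ref{lem:gab}, every matrix
agrees on $\Span(x)$ with some element of $G_k$. Hence the character
$\alpha\mapsto\chi_\alpha(x)$, which is nontrivial on the group of all
matrices, is nontrivial on $G_k$ and sums to zero there. Consequently,
\begin{equation}\label{eq:main}
  \sum_{\alpha\in G_k}\widehat a(\alpha)
  =\sum_x a_x\sum_{\alpha\in G_k}\chi_\alpha(x)
  =a_0\,|G_k|=q^{k\ell}.
\end{equation}
All terms on the left are nonnegative, so
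$\sum_xa_x=\widehat a(0)\le q^{k\ell}$.
\end{proof}

The identity~\eqref{eq:main} also tells us that
\begin{equation}\label{eq:opt}
  \text{a feasible $a$ is optimum if and only if $\widehat a$ vanishes on
  $G_k\setminus\{0\}$.}
\end{equation}
To deduce integrality, we expand $a$ in true solutions.

\begin{lemma}\label{lem:span}
At any level, an invariant solution can be written as $a=\sum_Cp_C\,a^C$, where
$C$ ranges over valid codes, $p_C\in\mathbb R$ and $\sum_Cp_C=1$.
\end{lemma}

\begin{proof}
Go through the valid codes $C$ in order of decreasing dimension. Each time,
subtract the multiple of $a^C$ that clears the common value on the matrices
with row space $C$, if there are any. The only other values affected belong to
proper subspaces of $C$, which are valid and come later. Nothing remains at the
end. Evaluating at $x=0$ gives $\sum_Cp_C=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klp}: integrality]
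Let $a=\sum_Cp_C\,a^C$ be an invariant optimum solution. Choose $C$ of least
dimension $j$ with $p_C\ne0$, and suppose that $j<k$. Since
$|G_{j+1}|>|\Hom(C,\F_q^\ell)|$, some nonzero $\alpha\in G_{j+1}\le G_k$
vanishes on $C$. By Lemma~\ref{lem:gab} it vanishes on no larger subspace, so
$\ker\alpha=C$. Then~\eqref{eq:full} and the minimality of $C$ give
$\widehat a(\alpha)=p_C|C|^\ell\ne0$, contradicting~\eqref{eq:opt}.

Thus every $C$ with $p_C\ne0$ has dimension $k$. Evaluating at a matrix $x$
with row space $C$ gives $p_C=a_x\ge0$, so the combination is convex.
\end{proof}

\section{Completeness of the Partial Krawtchouk Hierarchy}\label{sec:pklp}

For the second objective we sum the same constraints, giving the layer
$G_{j+1}\setminus G_j$ the positive weight
\[
  w_j=\frac{q^{j+1}-q^j}{q^{(j+1)\ell}-q^{j\ell}}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:pklp}]
We claim that every invariant solution $a$ of $\KLP(n,d,\ell)$ satisfies
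\begin{equation}\label{eq:weighted}
  \sum_{v\in\F_q^n}a_{(v,0,\dots,0)}
  +\sum_{j=0}^{k-1}w_j\sum_{\alpha\in G_{j+1}\setminus G_j}\widehat a(\alpha)
  =q^k.
\end{equation}
By Lemma~\ref{lem:span}, it suffices to check this for $a=a^C$, where $C$ is
valid of dimension $s\le k$. By Lemma~\ref{lem:gab}, exactly
$q^{\ell\max(j-s,0)}$ elements of $G_j$ vanish on $C$, so~\eqref{eq:full} gives
$\sum_{\alpha\in G_j}\widehat{a^C}(\alpha)=q^{\ell\max(j,s)}$. The left side
of~\eqref{eq:weighted} is therefore
$q^s+\sum_{j=s}^{k-1}(q^{j+1}-q^j)=q^k$, as claimed.

By~\eqref{eq:weighted}, the objective is at most $q^k$, with equality only if
$\widehat a$ vanishes on $G_k\setminus\{0\}$. In that case $a$ is an invariant
optimum of $\KLP(n,d,\ell)$ by~\eqref{eq:opt}, and so it is integral by
Theorem~\ref{thm:klp}.
\end{proof}

\begin{remark}
This proof uses only the full Fourier constraints, so it also covers the
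weakened program considered in~\cite{CJJ23}. With the partial constraints,
\cite{CJJ23} shows that for $\ell\ge n$ every feasible solution is integral.
In our notation their argument reads as follows. Given a valid $C$ of dimension
$s$, let $\alpha_1,\dots,\alpha_s$ span $C$, let
$\alpha_{s+1},\dots,\alpha_\ell$ span $C^\perp$, and take
$I=\{s+1,\dots,\ell\}$. Then Lemma~\ref{lem:span} and~\eqref{eq:partial} give
$0\le\widehat a_I(\alpha)=p_C|C|^{\ell-s}$.
\end{remark}

\section{On the Level Needed for Exactness}

Theorems~\ref{thm:klp} and~\ref{thm:pklp} are now proved. This section proves
Theorem~\ref{thm:level}, one half at a time. We assume $1\le d\le n$.

\begin{proposition}
If $\ell\ge n-d+1$, then the two programs have values $q^{k\ell}$ and $q^k$.
\end{proposition}

\begin{proof}
Let $m=n-d+1$. Projection onto the first $m$ coordinates is injective on each
valid code, and in particular $k\le m$. Apply Lemma~\ref{lem:gab} with $m$ in
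place of $n$, and append $d-1$ zero columns to every matrix. The resulting
spaces $G_0\le\dots\le G_m$ satisfy the conclusion of that lemma for all
\emph{valid} $S\le\F_q^n$. The proofs of~\eqref{eq:main}
and~\eqref{eq:weighted} use the lemma for valid subspaces only, so both
identities and both upper bounds remain true.
\end{proof}

\begin{proposition}
If $1\le\ell\le n-d$, then the two programs have values strictly greater than
$q^\ell$ and $q$.
\end{proposition}

\begin{proof}
Let $L_1,\dots,L_N$ be the valid codes of dimension one. Since $d<n$, we have
$N\ge2$. Put
\[
  a=\frac{a^{L_1}+\dots+a^{L_N}-a^{\{0\}}}{N-1}.
\]
This function is invariant and nonnegative, and it satisfies the normalization
and distance constraints.

Consider the partial Fourier constraint for $\alpha$ and $I$.
By~\eqref{eq:partial}, the transform of $a^{\{0\}}$ equals $1$ if $\alpha_i=0$
for all $i\notin I$, and equals $0$ otherwise. Only the first case needs
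checking. The space $\{\alpha_i:i\in I\}^\perp$ has dimension at least
$n-\ell\ge d$. It therefore contains a word of weight at least $d$, namely the
sum of the vectors in its reduced echelon basis. The line through this word is
one of the $L_r$, and it contributes $q^{|I|}\ge1$. So the constraint holds.

Thus $a$ is feasible for both programs. Its values are $(Nq^t-1)/(N-1)>q^t$,
with $t=\ell$ and $t=1$, respectively.
\end{proof}

\section{Conclusion}

Exact completeness of both hierarchies comes from summing Fourier constraints
over a single rank-metric code. Integrality of invariant optimum solutions is
the case of equality.

It was suggested in~\cite{CJJ23} that level $O(k)$ might already be complete.
For exact completeness, Theorem~\ref{thm:level} rules this out. Take $q=2$ and
$d=\lfloor2n/3\rfloor+1$. The three nonzero words of a two-dimensional binary
code have total weight at most $2n$, so $k=1$. Yet both hierarchies first
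become exact at level $\lceil n/3\rceil$. This example says nothing about
approximate completeness, or about relative distances below $1/2$, which are
what matter for asymptotic bounds on the rate.

\end{document}
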